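\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title{A converse to the cohomological comparison theorem for groups and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bourn showed that the cohomology of a group or of a Lie algebra can be computed inside the category of its extensions with abelian kernel. We prove that this property characterizes the two varieties. If a variety of groups contains the integral Heisenberg group and has the property in degrees $2$ and $3$, it is the variety of all groups. Over an infinite field, the only non-abelian variety of Lie algebras which has it is the variety of all Lie algebras. A soluble or locally finite variety of groups has it if and only if its nilpotent members are abelian.
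\end{abstract}

\textbf{Introduction}

\medskip

Let $Y$ be an object of a semi-abelian category $\mathbb D$, and $A$ an abelian group in $\mathbb D/Y$. The inclusion of the subcategory $M(\mathbb D/Y)$ of commutative objects gives homomorphisms $j^n_A:H^n_{M(\mathbb D/Y)}(A)\rightarrow H^n_{\mathbb D/Y}(A)$. In \cite{Bo}, Bourn proved that they are invertible as soon as $\mathbb D$ is peri-abelian and $Y$ has projective dimension $1$. This applies to every object of the categories $Gp$ of groups and $\K$-$Lie$ of Lie algebras, and it explains why modules are enough to compute the cohomology of these non-abelian categories.

Our aim is to find out how exceptional this is. Every variety $\V$ of groups or of Lie algebras is peri-abelian, and has its own cohomology and its own comparison maps. For $Gp$, the hypothesis on the projective dimension comes from the freeness of subgroups of free groups, which is lost in every other non-abelian variety of groups \cite{NW}. But the conclusion may survive, and we shall see that it sometimes does. Leedham-Green \cite{LG} found varieties of groups whose cohomology is not an $Ext$ functor. Conditions for it to be one were given, in other settings, by Barr \cite{Ba} and Mill\`es \cite{Mi}. The characterizations of $\K$-$Lie$ in \cite{GV} and \cite{DG} rest on properties of sums and of subalgebras. We know of no earlier classification of varieties by the cohomological property itself.

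Let us say that \emph{the comparison holds in degree $n$} in $\V$ when $j^n_A$ is surjective for all $Y$ and all $A$. We prove the following.

\smallskip
\noindent 1) If a variety of groups contains $UT_3(\Z)$ and the comparison holds in degrees $2$ and $3$, then it is $Gp$. Degree $2$ is enough if the variety contains a torsion-free nilpotent group of class $3$ (Theorem \ref{groups}).

\noindent 2) For a variety of Lie algebras over an infinite field, the comparison holds in degree $2$ exactly when the variety is $\K$-$Lie$ or is nilpotent of class at most $2$. It holds in degrees $2$ and $3$ exactly when the variety is $\K$-$Lie$ or is abelian (Theorem \ref{lie}).

\noindent 3) For a soluble or locally finite variety of groups, the comparison holds in degrees $2$ and $3$ exactly when all its nilpotent groups are abelian, and then every $j^n_A$ is an isomorphism. The condition remains necessary in any variety of finite exponent (Theorem \ref{torsion}).

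\smallskip
In each case of failure we show that $H^2$ or $H^3$ is non-zero on an injective module. So the cohomology is not given by the right derived functors of any functor on modules. The varieties of groups which are left undecided are described at the end of the article.

We use the simplicial realization of cohomology \cite{BB}, \cite{Du}, \cite{Gl}, indexed as in \cite{Bo}: for $n\geq 1$, our $H^n$ is the classical $H^{n+1}$. In degree $2$ it agrees with the realization by groupoids used in \cite{Bo}, so the statements which involve only this degree apply to both.

Section 1 expresses the comparison in terms of the homotopy of a simplicial commutator subgroup, and gives the positive results. Section 2 extracts an obstruction from a law of lowest degree. Section 3, which contains the main argument, extracts another one from commuting elements of a free object. Section 4 finds such elements, by means of Zelmanov's theorems, and concludes.

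\section{Resolutions and commutators}

Throughout, $\V$ is a variety of groups, or of Lie algebras over a field $\K$, and ``free'' means free in $\V$ unless we say otherwise. We use the language of groups, with $[a,b]=aba^{-1}b^{-1}$. For Lie algebras one reads ideal, sum, bracket and enveloping algebra in place of normal subgroup, product, commutator and group ring, and the element $g-1$ of the group ring becomes $g$.

\subsection{The comparison}

A map to $Y$ is a commutative object of $\V/Y$ when its kernel $N$ is abelian, and the reflection into $M(\V/Y)$ divides by $[N,N]$. The abelian groups in $\V/Y$ are the $Y$-modules $A$ such that $A\rtimes Y\in\V$. We call them \emph{$\V$-modules}. They are stable under submodules, quotients and products, so they are the modules over a quotient $U(Y)$ of the group ring. The abelian kernel of a surjection onto $Y$ in $\V$ is a $\V$-module. A derivation from a free object over $Y$ to a $\V$-module can be prescribed arbitrarily on a basis.

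Let $N$ be a normal subgroup of a free object $F$. We build a free simplicial resolution $F^N_\bullet$ of $Y=F/N$ by starting with $F^N_0=F$, attaching an edge from $1$ to each element of $N$, and then, step by step, an $(n+1)$-cell to each $n$-cycle of the Moore complex. This is functorial with respect to inclusions of normal subgroups of $F$. The kernel $N_\bullet$ of $F^N_\bullet\rightarrow Y$ is contractible. We put
$$C^N_\bullet=[N_\bullet,N_\bullet].$$
We call $1$-simplices \emph{paths}, and write $v_0,\dots,v_n:F^N_n\rightarrow F$ for the vertex maps. Taking commutators of paths shows that $C^N_\bullet$ is connected.

The group $H^n_{\V/Y}(A)$ is the cohomology of the complex $Der(F^N_\bullet,A)$ of derivations. This complex is equal to $Der(X_\bullet,A)$, where $X_\bullet=F^N_\bullet/C^N_\bullet$. By attaching cells to $X_\bullet$ inside $M(\V/Y)$ we get a resolution $X'_\bullet$ of $Y$ in that category. It computes $H^n_{M(\V/Y)}(A)$, and $j^n_A$ is induced by $X_\bullet\rightarrow X'_\bullet$.

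\begin{prop}\label{crit}
Let $Y=F/N$ and $n\geq 2$.\\
1) If $I$ is an injective $\V$-module, then $H^n_{M(\V/Y)}(I)=0$ and $H^n_{\V/Y}(I)\simeq Hom_Y(\pi_{n-1}C^N_\bullet,I)$.\\
2) If $\pi_iC^N_\bullet=0$ for all $i<n$, then $j^k_A$ is an isomorphism for all $k\leq n$ and all $A$.
\end{prop}
\proof
The kernel $A_\bullet$ of $X_\bullet\rightarrow Y$ is $N_\bullet/C^N_\bullet$. Hence $\pi_iX_\bullet=\pi_iA_\bullet=\pi_{i-1}C^N_\bullet$ for $i\geq 1$.

1) We have $X_n=\ker v_0\rtimes X_0$, so a derivation on $X_n$ which vanishes on $X_0$ is the same as a module map on $\ker v_0\simeq A_n/A_0$. Thus, in degrees $\geq 1$, the normalized complex of $Der(X_\bullet,I)$ is obtained by applying the exact functor $Hom_Y(-,I)$ to the normalized complex of $A_\bullet$. Its cohomology in degree $n\geq 2$ is $Hom_Y(\pi_nA_\bullet,I)$. The same computation applies to $X'_\bullet$, and gives $0$.

2) Here $\pi_iX_\bullet=0$ for $1\leq i\leq n$, so $X'_\bullet$ can be built with cells of dimension at least $n+2$.
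\endproof

\begin{defi}
The variety $\V$ is obstructed in degree $n$ when $\pi_{n-1}C^N_\bullet\neq 0$ for some $F$ and $N$.
\end{defi}

Every module embeds in an injective one. So the comparison fails in any degree in which $\V$ is obstructed. If $\V$ is obstructed in none of the degrees $2,\dots,n$, the maps $j^k_A$ are isomorphisms for $k\leq n$.

\subsection{Unobstructed varieties}

An abelian variety is never obstructed, since $C^N_\bullet$ is trivial. Neither are $Gp$ and $\K$-$Lie$, since their cohomology is the classical one \cite{Ba}, which vanishes on injective modules. A further source of examples is the commutator condition which Freese and McKenzie met in their study of residually small varieties \cite{FM}:

\begin{prop}\label{stem}
Suppose that, in every $G\in\V$, the centre meets $[G,G]$ trivially. Then $\V$ is obstructed in no degree.
\end{prop}
\proof
Applied to $G/[Z,G]$, the hypothesis gives $Z\cap[G,G]=[Z,G]$ for any normal subgroup $Z$ of $G$. Let $Z\subset N_n$ be the group of Moore cycles, and $B\subset N_{n+1}$ the intersection of the kernels of $d_0,\dots,d_n$. Since $N_\bullet$ is contractible, $Z=d_{n+1}B$. The $n$-cycles of $C^N_\bullet$ therefore form the group
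$$Z\cap[N_n,N_n]=[Z,N_n]=d_{n+1}[B,N_{n+1}].$$
As $[B,N_{n+1}]\subset B\cap C^N_{n+1}$, they are boundaries in $C^N_\bullet$.
\endproof

\begin{prop}\label{nil2}
The variety of all groups, or of all Lie algebras, which are nilpotent of class at most $2$ is not obstructed in degree $2$.
\end{prop}
\proof
For a free $G$ we have $[G,G]=\Lambda^2G^{ab}$. The functor $\Lambda^2$ preserves injections between free abelian groups, and between vector spaces. So $C^N_\bullet=\Lambda^2B_\bullet$, where $B_\bullet$ is the image of $N_\bullet$ in $(F^N_\bullet)^{ab}$. Now $B_\bullet$ is connected, so $B_\bullet\otimes B_\bullet$ is simply connected by the K\"unneth formula. The kernel of $B_\bullet\otimes B_\bullet\rightarrow\Lambda^2B_\bullet$ is generated by the elements $b\otimes b$, so it is connected. Hence $\pi_1\Lambda^2B_\bullet=0$.
\endproof

\section{The obstruction carried by a law}

We shall detect homotopy classes of $C^N_\bullet$ by homomorphisms which exist only on commutator subgroups. They come from the following familiar fact.

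\begin{lemma}\label{lift}
Let $T\rightarrow T'$ be a central extension with $T\in\V$, and $f:G\rightarrow T'$ a map with $G$ free. Then $f$ lifts to $T$, and all its liftings agree on $[G,G]$. The resulting map $[G,G]\rightarrow T$ is natural in these data.
\end{lemma}
\proof
A commutator in $T$ depends only on the images of its entries in $T'$.
\endproof

\begin{prop}\label{meta}
Suppose that $\V$ contains all metabelian groups (resp.\ Lie algebras) and is different from $Gp$ (resp.\ $\K$-$Lie$). Then $\V$ is obstructed in degree $2$.
\end{prop}
\proof
Let $\Phi$ be absolutely free of countable rank, with lower central series $(\gamma_n)$, and let $V\subset\Phi$ consist of the laws of $\V$. By hypothesis $1\neq V\subset\Phi''$. Since the $\gamma_n$ intersect trivially, there are $n\geq 4$ and $w\in V$ such that $V\subset\gamma_n$ and $w\notin\gamma_{n+1}$. In particular $\V$ contains all nilpotent objects of class less than $n$.

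Put $G=\Phi/\gamma_{n+1}$ and $Z=\gamma_n/\gamma_{n+1}$. Let $G_m\subset G^{m+1}$ consist of the tuples whose entries are congruent modulo $[G,G]$. With the operations of omitting and repeating entries, this is a simplicial group $G_\bullet$. It contains a constant diagonal copy of $Z$. Consider the central extension
$$T_m=G_m/Z\longrightarrow T'_m=G_m/Z^{m+1}.$$
A commutator of length $n$ in $G$ depends only on the classes of its entries modulo $[G,G]$. So the commutators of length $n$ in $G_m$ lie in the diagonal $Z$, and $T_m\in\V$.

Take $F=\Phi/V$ and $N=[F,F]$. The vertex maps, followed by $F\rightarrow G/Z$, give a simplicial homomorphism $F^N_\bullet\rightarrow T'_\bullet$. By Lemma \ref{lift} we get a simplicial homomorphism $\lambda:C^N_\bullet\rightarrow T_\bullet$.

Write $w=\prod[a_i,b_i]$ with $a_i,b_i\in[\Phi,\Phi]$, and choose paths $\alpha_i,\beta_i$ in $N_\bullet$ from $1$ to the images of $a_i,b_i$ in $F$. Since $w$ is trivial in $F$, the path $\prod[\alpha_i,\beta_i]$ is a loop of $C^N_\bullet$. Its image under $\lambda$ is the class of $(1,w)\in G_1$. The connecting map $\pi_1T_\bullet\rightarrow Z$ of the extension $G_\bullet\rightarrow T_\bullet$ sends this loop to $w\neq 1$. Hence $\pi_1C^N_\bullet\neq 0$.
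\endproof

\section{The obstruction carried by commuting elements}

The model for this section is the role played by the exterior square of the conormal module in the homology of commutative rings \cite{Qu}. We shall see that two independent commuting elements of a free object produce a class in $\pi_1C^N_\bullet$ if both act non-trivially on modules, and a kind of Samelson product in $\pi_2C^N_\bullet$ if neither does.

\subsection{The unipotent context}

We treat three cases together. In each of them we fix a field $\F$, a class of objects called \emph{unipotent}, and a ring $\Lambda(G)$:

\smallskip
\noindent a) groups; $\F=\Q$; finitely generated torsion-free nilpotent groups; $\Q[G]$;

\noindent b) groups; $\F=\F_p$; finite $p$-groups; $\Z[G]$;

\noindent c) Lie algebras; $\F=\K$; finite dimensional nilpotent algebras; the enveloping algebra.

\smallskip
\noindent Let $\epsilon:\Lambda(G)\rightarrow\F$ be the augmentation and $\m$ its kernel. For a module $M$, the symbol $M_*$ stands for $M\otimes\Q$ in case a), and for $M$ in the other cases. \emph{In this section we assume that $\V$ contains the Heisenberg object over $\F$}, that is, the group $UT_3(\F)$ or, in case c), the Lie algebra of strictly upper triangular $3\times 3$ matrices.

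\begin{lemma}\label{krull}
Let $G$ be unipotent, $M$ a finitely generated $\Lambda(G)$-module and $x\in\bigcap_k\m^kM$. Then $ux=0$ for some $u\in\Lambda(G)$ with $\epsilon(u)\neq 0$.
\end{lemma}
\proof
The ring $\Lambda(G)$ is noetherian, and a central series of $G$ gives a centralizing sequence of generators of $\m$. Such an ideal has the Artin--Rees property \cite[\S4.2]{MR}. So $\m^kM\cap\Lambda(G)x\subset\m x$ for some $k$, whence $x\in\m x$.
\endproof

\begin{defi}
A commuting system in $\V$ consists of a free object $F$ of finite rank, a normal subgroup $S$ with $F/S$ unipotent, and elements $r_1,\dots,r_m$ of $F$ such that:\\
1) their images in $F/S$ are a basis of a central subobject isomorphic to $\Z^m$, $\F_p^m$ or $\K^m$, according to the case;\\
2) they commute with each other in every unipotent quotient of $F$.
\end{defi}

Given such a system, let $R$ be the normal subgroup generated by $S$ and the $r_i$. The coordinates on $R/S$ are homomorphisms $\rho_i:R\rightarrow\F$ which vanish on $[R,F]$. Put $P_i=\ker\rho_i$.

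\begin{defi}
The member $r_i$ is visible when $r_i-1\notin\bigcap_k\m^kU(F/P_i)_*$, and invisible otherwise.
\end{defi}

In other words, $r_i$ is visible when it acts non-trivially on some $\V$-module over $F/P_i$ which is annihilated by a power of $\m$, and which in case a) is a $\Q$-vector space.

\subsection{Alternating forms}

For homomorphisms $\chi,\chi':N\rightarrow\F$, we say that $\chi\wedge\chi'$ \emph{descends} when there is a homomorphism $[N,N]\rightarrow\F$ which sends each $[a,b]$ to $\chi(a)\chi'(b)-\chi(b)\chi'(a)$.

\begin{lemma}\label{forms}
Let $G$ be free and let $\chi,\chi':G\rightarrow\F$ be homomorphisms.\\
1) The form $\chi\wedge\chi'$ descends.\\
2) Let $r_i$ be a visible member of a commuting system, $v:G\rightarrow F$ a homomorphism and $N=v^{-1}(R)$. Then the form $(\rho_iv)\wedge\chi$ on $N$ descends.
\end{lemma}
\proof
1) Apply Lemma \ref{lift} to $(\chi,\chi'):G\rightarrow\F^2$ and to the Heisenberg object.

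2) Let $k\geq 1$ be the largest integer such that $r_i-1\in\m^kU(F/P_i)_*$, and let $A$ be the quotient of the ring $U(F/P_i)_*$ by $\m^{k+1}$. It is a $\V$-module. The image $e$ of $r_i-1$ in $A$ is non-zero and $\m e=e\m=0$. An element $a\in N$ maps to a power of $r_i$ in $F/P_i$, and so
$$(a-1)x=\rho_i(va)\,\epsilon(x)\,e\qquad(x\in A).$$
Since $G$ is free, there is a derivation $\delta:G\rightarrow A$ with $\epsilon\delta=\chi$. The group $[N,N]$ acts trivially on $A$. Therefore $\delta$ is a homomorphism on $[N,N]$, and for $a,b\in N$:
$$\delta[a,b]=(a-1)\delta b-(b-1)\delta a=\big(\rho_i(va)\chi(b)-\rho_i(vb)\chi(a)\big)e.$$
This is the required map, with values in $\F e\simeq\F$.
\endproof

\subsection{The loop and the sphere}

\begin{theo}\label{key}
If some commuting system has two visible members, then $\V$ is obstructed in degree $2$. If some commuting system has two invisible members, then $\V$ is obstructed in degree $2$ or $3$. Consequently $\V$ is obstructed in degree $2$ or $3$ as soon as it has a commuting system with three members.
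\end{theo}
\proof
Call the two members $r,r'$, their coordinates $\rho,\rho'$, and the kernels of these $P,P'$. Note that $r\in P'$ and $r'\in P$.

\smallskip
\emph{Step 1: an exact relation.} The module $M=(S^{ab})_*$ is finitely generated over $\Lambda(F/S)$, since $F/S$ is finitely presented. The quotient of $F$ by the kernel of $S\rightarrow M/\m^kM$ is unipotent. So the class of $[r,r']$ lies in every $\m^kM$. Apply Lemma \ref{krull} to $M$ if $r,r'$ are visible. If they are invisible, apply it to the element $([r,r'],r-1,r'-1)$ of $M\oplus U(F/P)_*\oplus U(F/P')_*$. After multiplying by a non-zero integer in case a), we obtain $u=\sum e_tg_t\in\Z[F]$ such that $\epsilon(u)\neq 0$ and $u[r,r']=0$ in $S^{ab}$. In the invisible case we also have
\begin{equation}\label{inv}
u(r-1)=0\ \text{ in }U(F/P),\qquad u(r'-1)=0\ \text{ in }U(F/P').
\end{equation}
Regarding $F$ as a constant simplicial subgroup of each resolution, put
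$$\kappa(a,b)=\prod_tg_t[a,b]^{e_t}g_t^{-1}.$$
In case c), $u$ lies in the enveloping algebra of $F$ and $\kappa(a,b)=u\cdot[a,b]$. We have $\kappa(r,r')\in[S,S]$, so there is a path $\omega$ from $1$ to $\kappa(r,r')$ in $C^S_\bullet$. We keep the same letter for its images in $C^P_\bullet$, $C^{P'}_\bullet$ and $C^R_\bullet$.

\smallskip
\emph{Step 2: a simplicial form.} Let $E_\bullet$ be the contractible simplicial vector space with $E_n=\F^{n+1}$, whose operators omit and repeat coordinates. It contains the constant diagonal $\F$. The quotient $\bar E_\bullet=E_\bullet/\F$ is the reduced free vector space on the simplicial circle, the generating loop being the class of $(0,1)$. Define $\tilde\rho:R_\bullet\rightarrow E_\bullet$ by $\tilde\rho=(\rho v_0,\dots,\rho v_n)$, and $\tilde\rho'$ in the same way. For $a,b\in R_n$ put
$$\beta(a,b)=\tilde\rho(a)\otimes\tilde\rho'(b)-\tilde\rho(b)\otimes\tilde\rho'(a)\in E_n\otimes E_n.$$
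This commutes with the simplicial operators and is invariant under conjugation by $F^R_n$. It is zero when $a$ and $b$ both come from $P_\bullet$, or both from $P'_\bullet$.

Since $\rho$ vanishes on $[R,F]$, the formula $\sigma_i(a)=\rho(v_i(a)v_0(a)^{-1})$ defines a homomorphism on the whole free object $F^R_n$. Define $\sigma'_j$ from $\rho'$ likewise. The coordinates $\beta_{ij}=(\rho v_i)\wedge(\rho'v_j)$ of $\beta$ satisfy
\begin{equation}\label{coord}
\beta_{ij}-\beta_{00}=\sigma_i\wedge\sigma'_j+(\rho v_0)\wedge\sigma'_j+\sigma_i\wedge(\rho'v_0).
\end{equation}

\smallskip
\emph{Step 3: the visible case.} By Lemma \ref{forms}, the three forms on the right of (\ref{coord}) descend. So $[a,b]\mapsto\beta(a,b)$ defines a simplicial homomorphism
$$\lambda:C^R_\bullet\longrightarrow(E_\bullet\otimes E_\bullet)/(\F\otimes\F).$$
It sends $\kappa(a,b)$ to the class of $\epsilon(u)\beta(a,b)$, and it sends $\omega$ to $0$. Choose paths $c,c'$ in $R_\bullet$ from $1$ to $r,r'$. Then $\kappa(c,c')\omega^{-1}$ is a loop of $C^R_\bullet$. Its image under $\lambda$ lifts to the path $\epsilon(u)\,(0,1)\otimes(0,1)$ of $E_\bullet\otimes E_\bullet$, which goes from $0$ to the non-zero constant $\epsilon(u)$. So this loop is not null-homotopic, and $\pi_1C^R_\bullet\neq 0$.

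\smallskip
\emph{Step 4: the invisible case.} We may suppose that $\V$ is not obstructed in degree $2$, so that $C^P_\bullet$ and $C^{P'}_\bullet$ are simply connected. The image of $\beta$ in $\bar E_n\otimes\bar E_n$ has coordinates $\sigma_i\wedge\sigma'_j$. By part 1) of Lemma \ref{forms}, it defines a simplicial homomorphism
$$\bar\lambda:C^R_\bullet\longrightarrow\bar E_\bullet\otimes\bar E_\bullet,$$
which vanishes on the images of $C^P_\bullet$ and $C^{P'}_\bullet$.

Choose a path $c$ from $1$ to $r$ in $P'_\bullet$, and a path $c'$ from $1$ to $r'$ in $P_\bullet$. The path $\kappa(r,c')$ lies in $P_\bullet$. In the abelianization of $P_\bullet$, which is a simplicial $\V$-module over $F/P$, its class is $u(r-1)c'$, and this is $0$ by (\ref{inv}). So $\kappa(r,c')$ is a path of $C^P_\bullet$ from $1$ to $\kappa(r,r')$. It is therefore homotopic to $\omega$ in $C^P_\bullet$, with fixed ends. In the same way $\kappa(c,r')$, whose class is $-u(r'-1)c=0$, is homotopic to $\omega$ in $C^{P'}_\bullet$.

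Now view $c$ and $c'$ as simplicial maps $\Delta^1\rightarrow R_\bullet$, and consider the square
$$\Delta^1\times\Delta^1\longrightarrow C^R_\bullet,\qquad(s,t)\longmapsto\kappa(c(s),c'(t)).$$
Two adjacent sides are constant at $1$. The other two are $\kappa(r,c')$ and $\kappa(c,r')$. Glue to them the two homotopies just found, and glue these to each other along $\omega$. We get a map from a $2$-sphere to the realization of $C^R_\bullet$. Its composite with $\bar\lambda$ is zero outside the square. On the square it is the class of $\epsilon(u)\,\tilde\rho(c(s))\otimes\tilde\rho'(c'(t))$, which is $\epsilon(u)$ times the canonical map $S^1\wedge S^1\rightarrow\bar E_\bullet\otimes\bar E_\bullet$. This canonical map is a basis of
$$\pi_2(\bar E_\bullet\otimes\bar E_\bullet)=\tilde H_2(S^1\wedge S^1;\F)=\F.$$
Hence $\pi_2C^R_\bullet\neq 0$.

\smallskip
Finally, among three members, two are visible or two are invisible.
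\endproof

\section{The converse theorems}

We shall use two theorems of Zelmanov \cite{Ze}. The first says that a Lie algebra satisfying an Engel identity $(\mathrm{ad}\,x)^ny=0$ is locally nilpotent. The second says that a finitely generated residually finite $p$-group of finite exponent is finite.

\subsection{Lie algebras}

Here $\K$ is infinite. So the homogeneous components of a law are laws, and the free algebras are graded by multidegree. In particular a non-abelian variety has no law of degree at most $2$, and contains the Heisenberg algebra. The next dichotomy is classical.

\begin{lemma}\label{engel}
A variety of Lie algebras over $\K$ either contains all metabelian algebras or is locally nilpotent.
\end{lemma}
\proof
Let $f(x_1,\dots,x_d)$ be a law which fails in some metabelian algebra. By the Magnus embedding of the free metabelian Lie algebra \cite{Bah}, some Fox derivative $\partial f/\partial x_j$ has a non-zero image $g$ in the polynomial ring. Choose scalars $a_i$ with $g(a_1t,\dots,a_dt)\neq 0$. Substitute $a_jx+y$ for $x_j$, and $a_ix$ for the other $x_i$. The part of the result which is linear in $y$ is $g(a_1\mathrm{ad}\,x,\dots,a_d\mathrm{ad}\,x)y$. Any of its non-zero homogeneous components is an Engel identity.
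\endproof

\begin{lemma}\label{top}
Let $\V$ be a non-abelian locally nilpotent variety of Lie algebras over $\K$.\\
1) It has a commuting system with three members.\\
2) If $[[x,y],z]=0$ is not one of its laws, it has a commuting system with two members, both visible.\\
In both cases the members are homogeneous of the same degree $k$, and $S$ is the part of $F$ of degree greater than $k$.
\end{lemma}
\proof
Call a multidegree \emph{balanced} when all its coordinates are equal.

1) Let $F$ be free on three generators. It is nilpotent. Among the non-zero elements of unbalanced multidegree, choose $r_1$ of largest total degree $k$. Let $r_2,r_3$ be its images under the cyclic permutations of the generators. The three multidegrees are distinct and add up to $(k,k,k)$, so the sum of two of them is unbalanced. As $2k>k$, we get $[r_i,r_j]=0$.

2) Let $F$ be free on four generators $x_i$. The free module $U(F)$ is the part linear in $z$ of the free algebra on the $x_i$ and one more generator $z$, and the image of $a\in F$ in it is $[a,z]$. So $U(F)$ is multigraded, and an element of $F$ which vanishes in $U(F)$ is central. Among the elements of $F$ of unbalanced multidegree which do not vanish in $U(F)$, choose $r$ of largest total degree $k$. We have $k\geq 2$, because $[x_1,x_2]$ is such an element. Permute the generators so as to obtain an element $r'$ of a different multidegree.

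The bracket $[r,r']$ is a linear combination of left-normed brackets $[r,x_{i_1},\dots,x_{i_k}]$. If $k=2$, then $[r,x_{i_1}]$ has degree $3$, so it is unbalanced, hence central. If $k\geq 3$, one of $[r,x_{i_1}]$ and $[r,x_{i_1},x_{i_2}]$ is unbalanced, hence central. In both cases $[r,r']=0$.

Finally, the ideal of $U(F)$ generated by $\m^{k+1}$ and $r'$ is $\m^{k+1}+\K r'$, and it does not contain $r$. The quotient by this ideal shows that $r$ is visible. By symmetry, so is $r'$.
\endproof

\begin{theo}\label{lie}
Let $\V$ be a variety of Lie algebras over an infinite field $\K$.\\
1) The comparison holds in degree $2$ if and only if $\V$ is $\K$-$Lie$ or is nilpotent of class at most $2$.\\
2) It holds in degrees $2$ and $3$ if and only if $\V$ is $\K$-$Lie$ or is abelian. All the $j^n_A$ are then isomorphisms.
\end{theo}
\proof
The ``if'' parts were obtained in Section 1, since the only non-abelian variety of class $2$ is that of Proposition \ref{nil2}. Conversely, let $\V$ be non-abelian, different from $\K$-$Lie$, and not obstructed in degree $2$. By Proposition \ref{meta} and Lemma \ref{engel}, it is locally nilpotent. By Theorem \ref{key}, part 2) of Lemma \ref{top} shows that $\V$ has class $2$, and part 1) shows that it is obstructed in degree $3$.
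\endproof

\subsection{Varieties containing the Heisenberg group}

We pass from Lie algebras to groups by the Mal'cev correspondence, for which we refer to \cite{Kh}.

\begin{theo}\label{groups}
Let $\V$ be a variety of groups different from $Gp$.\\
1) If $\V$ contains $UT_3(\Z)$, the comparison fails in degree $2$ or in degree $3$.\\
2) If $\V$ contains a torsion-free nilpotent group of class at least $3$, it fails in degree $2$.
\end{theo}
\proof
Let $\mathbb L$ be the variety of Lie algebras over $\Q$ defined by the homogeneous components of the series $\log w(e^{x_1},\dots,e^{x_d})$, where $w$ runs over the laws of $\V$. By rescaling the variables, we see that a nilpotent Lie algebra $L$ belongs to $\mathbb L$ if and only if $\exp L\in\V$. Moreover, the Mal'cev completion of a finitely generated torsion-free nilpotent group of $\V$ is again in $\V$. Indeed, a law is a polynomial map in Mal'cev coordinates, and it vanishes at the integer points. Under either hypothesis, then, $\mathbb L$ is non-abelian and $UT_3(\Q)\in\V$. Under the second, $\mathbb L$ is not of class $2$.

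Suppose that $\mathbb L$ contains all metabelian algebras. Then $\V$ contains all torsion-free nilpotent metabelian groups. Free metabelian groups are residually of this kind, so $\V$ contains them too, and Proposition \ref{meta} concludes.

Otherwise $\mathbb L$ is locally nilpotent, by Lemma \ref{engel}. Take one of the commuting systems of Lemma \ref{top}, with members $\ell_i$ of degree $k$ in the free algebra $L$ of $\mathbb L$ on generators $x_j$. Let $F$ be the free group of $\V$ of the same rank, and let $\phi:F\rightarrow\exp L$ send its generators to the $e^{x_j}$. The group $\exp L$ is the Mal'cev completion of $\phi(F)$. So there are an integer $n>0$ and elements $r_i\in F$ with $\phi(r_i)=e^{n\ell_i}$. Let $S=\phi^{-1}(\exp L_{>k})$. Then $F/S$ is torsion-free nilpotent, and the $r_i$ are central and independent in it. A torsion-free nilpotent quotient of $F$ has its Lie algebra in $\mathbb L$, so it is a quotient of $\phi(F)$, where the $r_i$ commute. We have thus a commuting system in the sense of case a).

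Suppose that $\ell_i$ is visible, as shown by a finite dimensional $\mathbb L$-module $A$ on which $L$ acts nilpotently. Then $A\rtimes\exp L\simeq\exp(A\rtimes L)$ lies in $\V$. The group $P_i$ acts trivially on $A$, and $r_i$ does not. So $r_i$ is visible. Both assertions now follow from Theorem \ref{key}.
\endproof

By Proposition \ref{nil2}, degree $3$ cannot be omitted from the first assertion.

\subsection{Soluble and periodic varieties}

A variety of finite exponent has no grading at its disposal. In place of the multidegree we use an automorphism of coprime order, in the manner of Hall and Higman \cite{HH}.

\begin{lemma}\label{coprime}
Let $\V$ be contained in a finite product of varieties of groups, each of which is abelian or of finite exponent. If $UT_3(\F_p)\in\V$, then $\V$ has a commuting system with three members, in the sense of case b).
\end{lemma}
\proof
For a free group $F$ of $\V$, let $(\Gamma_k)$ be its lower $p$-central series, and put $\bar F=F/\bigcap\Gamma_k$. In countable rank, $\bar F$ has a finite series of verbal subgroups whose factors are abelian or of finite exponent. Let $W$ be the last non-trivial term, and take $w\neq 1$ in $W$.

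The integer $p^2+p+1$ is odd, greater than $3$ and not divisible by $9$. So it has a prime factor $q>3$, and $p$ has order $3$ modulo $q$. Let now $F$ be free on $q$ disjoint copies of the finite set of variables of $w$, and let the cyclic group $Q$ of order $q$ permute these copies. The group $\bar F$ is a retract of the one of countable rank. The copies $w_1,\dots,w_q$ of $w$ generate a $Q$-invariant subgroup $H$ of $\bar F$, which is contained in $W$. They lie in the same layer $\Gamma_l/\Gamma_{l+1}$, and the retractions onto the $q$ sets of variables show that they are linearly independent there.

If $W$ is abelian, take $S=\Gamma_{l+1}$ and liftings of $w_1,w_2,w_3$.

If $W$ has finite exponent, then $H$ is a finite $p$-group by Zelmanov's theorem. Let $H_k$ be its intersection with the image of $\Gamma_k$. The group $Q$ acts non-trivially on $H$. Since its order is prime to $p$, it acts non-trivially on some $H_k/H_{k+1}$. Take the largest such $k$, so that $Q$ centralizes $H_{k+1}$. Choose a non-trivial irreducible $Q$-submodule $B/H_{k+1}$ of $H_k/H_{k+1}$. It has dimension $3$, and a generator of $Q$ acts on it with eigenvalues $\zeta,\zeta^p,\zeta^{p^2}$, where $\zeta$ has order $q$.

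Put $D=[B,Q]$. This group maps onto $B/H_{k+1}$. Since $[[B,H_{k+1}],Q]$ and $[[H_{k+1},Q],B]$ are trivial, the three subgroups lemma shows that $D$ centralizes $H_{k+1}$. So the commutator of $D$ induces a $Q$-invariant biadditive map on $B/H_{k+1}$, with values in the abelian group $D\cap H_{k+1}$, on which $Q$ acts trivially. As $-1$ is not a power of $p$ modulo $q$, no product of two of the eigenvalues is $1$, and this map is zero. Thus $D$ is abelian. Take $S=\Gamma_{k+1}$, and lift to $F$ three elements of $D$ which give a basis of $B/H_{k+1}$.

In both cases the three elements commute in $\bar F$, hence in every finite $p$-quotient of $F$.
\endproof

\begin{theo}\label{torsion}
Let $\V$ be contained in a finite product of varieties of groups, each of which is abelian or of finite exponent. If the comparison holds in degrees $2$ and $3$, then every nilpotent group of $\V$ is abelian. Conversely, if $\V$ is soluble or locally finite and its nilpotent groups are abelian, then all the $j^n_A$ are isomorphisms.
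\end{theo}
\proof
Suppose that $\V$ contains a non-abelian nilpotent group. Then it contains a finite $p$-group of class exactly $2$, for some prime $p$. On groups of class at most $2$, the laws of $\V$ are equivalent to a pair of laws $x^a=1$, $[x,y]^b=1$. Here $p$ must divide $a$ and $b$, and $4$ must divide $a$ if $p=2$. So $UT_3(\F_p)\in\V$. By Lemma \ref{coprime} and Theorem \ref{key}, $\V$ is obstructed in degree $2$ or $3$.

For the converse, note first that the finitely generated groups of $\V$ are residually finite. This is clear if $\V$ is locally finite. If $\V$ is soluble, we use the theorem of Groves \cite{Gr}: in a soluble variety which contains none of the wreath products $C_p\wr\Z$, finitely generated groups are virtually nilpotent. It applies because $C_p\wr\Z$ has the non-abelian nilpotent quotient $C_p\wr C_p$.

Now let $z\in[G,G]$ be central in $G\in\V$. There is a finitely generated subgroup $H$ with $z\in[H,H]$. A finite quotient of $H$ has abelian Sylow subgroups, so its centre meets its derived subgroup trivially \cite{Ta}. Hence $z=1$, and Propositions \ref{stem} and \ref{crit} conclude.
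\endproof

For instance, the comparison is invertible in all degrees in the varieties generated by $S_3$ and by $A_5$. It fails in the variety generated by $S_4$, and in the Burnside variety of any exponent greater than $2$.

Theorems \ref{groups} and \ref{torsion} do not decide every variety of groups. Two classes remain. The first consists of the varieties which are neither soluble nor locally finite and whose nilpotent groups are all abelian. The second consists of the varieties which lie in no product as above, and which contain non-abelian nilpotent groups but no torsion-free one. We do not know whether the comparison can hold in a variety of this second class.

\end{document}
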